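\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[subsection]{Example}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}
\numberwithin{equation}{section}

\newcommand{\IC}{{\mathbb C}}
\newcommand{\IQ}{{\mathbb Q}}
\newcommand{\IZ}{{\mathbb Z}}
\newcommand{\ko}{{\mathcal O}}
\newcommand{\kr}{{\mathcal R}}
\newcommand{\kl}{{\mathcal L}}
\newcommand{\ke}{{\mathcal E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sN}{\mathsf{N}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title[Calogero--Moser chains]{The Calogero--Moser chain of the Hilbert schemes of the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

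\begin{abstract}
We determine the integrable hierarchy that governs the tautological
intersection numbers of Chern polynomials of Ext bundles on Hilbert schemes of
$\IC^2$, for the symplectic torus action and any cyclic or linear quiver. Their
generating series is obtained from that of partitions by a prefactor and a
change of variables, both given by the motion of an infinite Calogero--Moser
chain with spin. The result is exact in all genera. It contains the Toda
equation and the Nekrasov--Okounkov formula as special cases.
\end{abstract}

\maketitle


\section{Introduction}

Let $\IC^*$ act on the plane $X=\IC^2$ with weights $1$ and $-1$. Equivariant
integrals of tautological classes over the Hilbert schemes $X^{[n]}$ are
averages for the Plancherel measure on partitions. They are collected in the
series
$$Z_s=\sum_\lambda\prod_{\square\in\lambda}\frac{Q_{s+c(\square)}}{h(\square)^2},
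\qquad s\in\IZ,$$
where $c$ and $h$ are the content and the hook length. These series are
determined by the Toda equation
\begin{equation}\label{eq:Toda}
D^2\log Z_s=Q_s\,\frac{Z_{s+1}Z_{s-1}}{Z_s^2},\qquad
D=\sum_cQ_c\frac{\partial}{\partial Q_c},
\end{equation}
which ties the Hilbert schemes to Hurwitz theory and to the Gromov--Witten
theory of the line \cite{Okounkov,LMN,LQW}.

If the Chern polynomial of the tangent bundle is inserted, the weight $1/h^2$
becomes $1-m^2/h^2$. More generally one can place Hilbert schemes at the
vertices of a cyclic quiver and Ext bundles on its edges. In gauge theory these
are the abelian $\mathcal N=2^*$ and quiver partition functions with higher
times. They do not satisfy (\ref{eq:Toda}), and the problem solved here is to
find the equations that replace it.

When the $Q_c$ are independent of $c$, the sum is the infinite product of
Nekrasov and Okounkov \cite{NO,CO}. For one vertex, its Taylor coefficients in
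the higher times are quasimodular \cite{BO,Carlsson}; see \cite{ACCX,HM,WZ} for
recent extensions to projective surfaces. Borodin \cite{Borodin} computed the
correlation functions of the underlying point process. A nonlinear description
in all the times has, to our knowledge, been available only at leading order in
the genus expansion. There Grekov and Nekrasov \cite{GN}, extending \cite{MN},
found a Whitham hierarchy of rational or elliptic curves, and left the details
of its Hamiltonian structure to later work.

We give an exact Hamiltonian system. For one vertex it amounts to the formula
$$\sum_\lambda\prod_{\square\in\lambda}Q_{s+c(\square)}
\Big(1-\frac{m^2}{h(\square)^2}\Big)
=e^{\Xi_s}\sum_\lambda\prod_{\square\in\lambda}\widehat Q_{s+c(\square)},$$
where $\widehat Q_c=Q_c\exp(\Xi_{c+1}-2\Xi_c+\Xi_{c-1})$ and the $\Xi_s$ solve
the long range Toda equation (\ref{eq:longrange}).

The tools are classical, and what we add is their application to these series.
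We use the projection method of Olshanetsky and Perelomov and of Kazhdan,
Kostant and Sternberg \cite{OP,KKS}. The finite systems that occur are spin
Calogero--Moser systems of the kind studied in \cite{GH,Reshetikhin}. For one
vertex the finite form of our identity is Ruijsenaars' duality
\cite{Ruijsenaars} at equally spaced momenta. Cauchy determinants were used to
obtain KP equations for related matrix integrals in \cite{KMMMP,KKN}. The
closest precedent for reading particle positions from the zeros of a partition
function is the work of Bonelli, Del Monte, Gavrylenko and Tanzini \cite{BDGT},
made rigorous in \cite{DDG}. It concerns non-abelian theories without higher
times.

In Section \ref{sc:model} we construct the chain and a distinguished formal
trajectory. Section \ref{sc:Hilb} recalls the geometry and states the main
theorem, its special cases and its dispersionless limit. The proofs occupy
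Section \ref{sc:proof}. Nothing is claimed for torus weights whose sum is not
zero.


\section{The mechanical model}\label{sc:model}

\subsection{}
Fix $r\geq1$, a field $K$ of characteristic zero and masses $m_a\in K$. Vertex
indices $a,b$ are integers, and everything is $r$-periodic in them. In
particular $\delta_{ab}$ refers to congruence modulo $r$, and $\sum_a$ without
a range is a sum over one period.

Let $I$ be $\IZ$ or a finite interval in $\IZ$. Our phase space has canonical
coordinates $x_{a,i},p_{a,i}$ with $i\in I$. For $i>j$ and $a\leq b$ put
$$\mu_{a,i}:=m_a+p_{a,i}-p_{a+1,i},\qquad y_{a,ij}:=e^{x_{a,i}-x_{a,j}},\qquad
Y_{ij}(a,b):=\prod_{a<a'\leq b}y_{a',ij}.$$
The Lax matrix $L_a$ has diagonal entries $p_{a,i}$, and for $i>j$
\begin{equation}\label{eq:Lax}
(L_a)_{ij}:=\sum_{b\geq a}\mu_{b,j}Y_{ij}(a-1,b),\qquad
(L_a)_{ji}:=-\sum_{b<a}\mu_{b,i}Y_{ij}(b,a-1).
\end{equation}
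These series are rational functions with denominator $1-Y_{ij}(0,r)$. Write
$x_a:=\diag(x_{a,i})$, $X_a:=e^{x_a}$ and $\widetilde L_a:=X_a^{-1}L_aX_a$. Let
$\one$ be the column vector all of whose entries are $1$, and let $\mu_a$ be
the row vector $(\mu_{a,i})$.

\begin{lemma}\label{lem:moment}--- The matrices $L_a$ satisfy
\begin{equation}\label{eq:moment}
\widetilde L_a-L_{a+1}+m_a=\one\mu_a.
\end{equation}
They are the only matrices with diagonal entries $p_{a,i}$ for which, for every
$a$, all rows of the left hand side are equal.
\end{lemma}

\begin{proof} If all rows are equal, the diagonal shows that the common row is
$\mu_a$. The other entries of (\ref{eq:moment}) say that for $i>j$
$$(L_a)_{ij}=y_{a,ij}\big(\mu_{a,j}+(L_{a+1})_{ij}\big),\qquad
(L_{a+1})_{ji}=y_{a,ij}(L_a)_{ji}-\mu_{a,i}.$$
These are two cyclic linear systems of determinant $1-Y_{ij}(0,r)$, and
(\ref{eq:Lax}) solves them.
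\end{proof}

\subsection{}\label{ss:Ham}
For $k\geq0$ define
$$H_{a,k}:=\frac1{k+1}\tr L_a^{k+1},\qquad H:=\sum_aH_{a,1}.$$
From (\ref{eq:Lax}) we get
\begin{equation}\label{eq:H}
H=\frac12\sum_{a,i}p_{a,i}^2-\sum_{i>j}\sum_a\sum_{n\geq1}
n\,\mu_{a,i}\,\mu_{a+n,j}\,Y_{ij}(a,a+n).
\end{equation}
For $r=1$ we have $\mu_i=m$, and (\ref{eq:H}) is the hyperbolic Calogero--Moser
Hamiltonian with pair potential $-m^2/4\sinh^2\frac12(x_i-x_j)$.

The trace is a sum over closed paths in $I$. If $i$ and $j$ are the largest and
the smallest site on a path, its contribution is divisible by $y_{a,ij}$,
because every gap between $j$ and $i$ is crossed by an entry below the
diagonal. Hence the partial derivatives of $H_{a,k}$ are well defined power
series in the $y$'s even for $I=\IZ$.

\begin{proposition}\label{pr:Lax}--- Let $I$ be finite and fix $a,k$. There are
unique matrices $R_b$ such that $R_b\one=0$ and such that
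\begin{equation}\label{eq:Delta}
\Delta_b:=\delta_{ab}L_a^k+X_bR_{b+1}X_b^{-1}-R_b
\end{equation}
is diagonal for all $b$. Hamilton's equations for $H_{a,k}$ are
\begin{equation}\label{eq:flow}
\dot x_b=\Delta_b,\qquad \dot p_{b,i}=[\widetilde L_b,R_{b+1}]_{ii}.
\end{equation}
They imply $\dot L_b=[L_b,R_b]$. In particular all $H_{a,k}$ Poisson commute.
\end{proposition}

\begin{proof} For $i\neq j$ the entries $(R_b)_{ij}$ are subject to a cyclic
system as in Lemma \ref{lem:moment}, which has a unique solution. The condition
$R_b\one=0$ then fixes the diagonal.

Let $\delta$ be the partial derivative with respect to any of the coordinates.
Then $\delta\widetilde L_b=X_b^{-1}(\delta L_b)X_b+[\widetilde L_b,\delta x_b]$.
Apply $\delta$ to (\ref{eq:moment}) at the vertex $b$, multiply by $R_{b+1}$
from the left, take the trace and sum over $b$. As $R_{b+1}\one=0$, we obtain
$$0=\sum_b\tr\big((X_bR_{b+1}X_b^{-1}-R_b)\,\delta L_b\big)
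-\sum_b\tr\big([\widetilde L_b,R_{b+1}]\,\delta x_b\big).$$
By (\ref{eq:Delta}) this is
$$\delta H_{a,k}=\tr(L_a^k\,\delta L_a)=\sum_{b,i}(\Delta_b)_{ii}\,\delta p_{b,i}
-\sum_{b,i}[\widetilde L_b,R_{b+1}]_{ii}\,\delta x_{b,i},$$
which proves (\ref{eq:flow}).

Put $K_b:=[L_b,R_b]$. Since $L_a$ commutes with $L_a^k$, (\ref{eq:Delta}) gives
$$X_b^{-1}K_bX_b+[\widetilde L_b,\Delta_b]=[\widetilde L_b,R_{b+1}].$$
Thus $K_b$ has the same diagonal as $\dot L_b$. Moreover
$[\widetilde L_b,R_{b+1}]-K_{b+1}=\one\mu_bR_{b+1}$ has equal rows. Compare this
with the time derivative of (\ref{eq:moment}). For $M_b:=\dot L_b-K_b$ we find
that $X_b^{-1}M_bX_b-M_{b+1}$ has equal rows and zero diagonal, so it vanishes.
Going once around the cycle yields $M_b=0$.
\end{proof}

\subsection{}
We now single out one trajectory. Take variables $Q_{a,c}$ for all $c$ with
$c,c+1\in I$. Let $\kr_I$ be the completion of $K[Q_{a,c}]$ with respect to the
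total degree, so that an element has finitely many terms in each degree. For
$k\geq 0$ let
$$\partial_{a,k}:=\sum_c\big((c+1)^k-c^k\big)\,Q_{a,c}
\frac{\partial}{\partial Q_{a,c}},\qquad D:=\sum_a\partial_{a,1}.$$
The operator $D$ multiplies a monomial by its degree. It is convenient to write
$Q_{a,c}=g_{a,c+1}/g_{a,c}$ with symbols $g_{a,i}$ that satisfy
$\partial_{a,k}\,g_{b,i}=\delta_{ab}\,i^kg_{b,i}$.

A {\em formal trajectory} is a family $\xi_{a,i},p_{a,i}\in\kr_I$ with constant
terms $0$ and $i$, respectively. Functions on the phase space are evaluated on
it by putting $x_{a,i}=\log g_{a,i}+\xi_{a,i}$, that is,
$$y_{a,ij}=Q_{a,j}\cdots Q_{a,i-1}\,e^{\xi_{a,i}-\xi_{a,j}}.$$

\begin{proposition}\label{pr:trajectory}--- There is exactly one formal
trajectory with
\begin{equation}\label{eq:Dflow}
i+D\xi_{a,i}=\frac{\partial H}{\partial p_{a,i}},\qquad
Dp_{a,i}=-\frac{\partial H}{\partial x_{a,i}}.
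\end{equation}
Its coefficients are polynomials in the masses. If $J\subset I$ is a finite
interval, the homomorphism $\kr_I\to\kr_J$ which kills the superfluous variables
sends $\xi_{a,i},p_{a,i}$, $i\in J$, to the trajectory for $J$.
\end{proposition}

\begin{proof} Each interaction term in (\ref{eq:H}) contains a factor $Q$, and
so do its partial derivatives. Suppose that the trajectory is known in degrees
less than $d$. The second equation then determines the $p_{a,i}$ in degree $d$,
after which the first determines the $\xi_{a,i}$ in degree $d$. Under
$\kr_I\to\kr_J$ all terms that couple a site in $J$ to a site outside $J$
vanish. The last assertion therefore follows from uniqueness.
\end{proof}

From now on $\xi_{a,i}$ and $p_{a,i}$ denote this trajectory. For $i>j$ let
$$\Phi_{ij}:=\sum_a\sum_{n\geq1}n^2\mu_{a,i}\,\mu_{a+n,j}\,Y_{ij}(a,a+n).$$
For $s\in\IZ$ let $\Xi_s\in\kr_I$ be the series without constant term such that
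\begin{equation}\label{eq:Xi}
D^2\Xi_s=-\sum_{j\leq s<i}\Phi_{ij}.
\end{equation}
The right hand side is the total force exerted on the sites $j\leq s$.

\begin{lemma}\label{lem:Xi}--- $\sum_a\xi_{a,i}=\Xi_i-\Xi_{i-1}$ for all
$i\in I$. If $I$ is finite, then $\Xi_s=\sum_{i\leq s}\sum_a\xi_{a,i}$.
\end{lemma}

\begin{proof} The operator $\sum_a\partial/\partial p_{a,i}$ kills all
$\mu_{b,j}$. Hence (\ref{eq:Dflow}) gives
$D\sum_a\xi_{a,i}=\sum_a(p_{a,i}-i)$, and then
$$D^2\sum_a\xi_{a,i}=-\sum_a\frac{\partial H}{\partial x_{a,i}}
=\sum_{j<i}\Phi_{ij}-\sum_{l>i}\Phi_{li}=D^2(\Xi_i-\Xi_{i-1}).$$
For finite $I$ we have $\Xi_s=0$ if $s<\min I$ or $s\geq\max I$, and the sum
telescopes.
\end{proof}


\section{Hilbert schemes and Ext bundles}\label{sc:Hilb}

\subsection{}
We set the equivariant parameter equal to $1$. The fixed points of $X^{[n]}$
are indexed by the partitions $\lambda$ of $n$. The weights of the tautological
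bundle at $\lambda$ are the contents $c(k,l)=l-k$ of the boxes
$(k,l)\in\lambda$. For two partitions put
$$h_{\lambda\rho}(k,l):=\lambda_k-l+\rho'_l-k+1.$$
Then $h=h_{\lambda\lambda}$ is the hook length, and the tangent weights at
$\lambda$ are $\pm h(\square)$.

On a product of two Hilbert schemes there is the virtual bundle $\ke$ with
fibre $\chi(\ko,\ko)-\chi(\mathcal I,\mathcal J)$. It restricts to the tangent
bundle on the diagonal. With the appropriate order of the two factors, its
weights at $(\lambda,\rho)$ are $h_{\lambda\rho}(\square)$ for
$\square\in\lambda$ and $-h_{\rho\lambda}(\square)$ for $\square\in\rho$
\cite{CO}. Let
$$W_m(\lambda,\rho):=\prod_{\square\in\lambda}
\frac{h_{\lambda\rho}(\square)+m}{h_{\lambda\lambda}(\square)}
\prod_{\square\in\rho}\frac{h_{\rho\lambda}(\square)-m}{h_{\rho\rho}(\square)}.$$
For a symmetric function $f$, let $f[m]$ be its value when all power sums are
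set equal to $m$. The only result on Hilbert schemes that enters our proof is
the vertex operator formula of Nekrasov, Okounkov and Carlsson \cite{NO,CO}:

\begin{theorem}\label{th:CO}---
$W_m(\lambda,\rho)=\sum_\kappa s_{\lambda/\kappa}[m]\,s_{\rho/\kappa}[-m]$.
\end{theorem}

\subsection{}
For $s\in\IZ$ the partition function of the cyclic quiver with $r$ vertices is
\begin{equation}\label{eq:Z}
Z_s:=\sum_{\lambda^1,\ldots,\lambda^r}\ \prod_{a=1}^r\Big(
W_{m_a}(\lambda^a,\lambda^{a+1})\prod_{\square\in\lambda^a}Q_{a,s+c(\square)}
\Big)\ \in\kr_\IZ,
\end{equation}
where $\lambda^{r+1}=\lambda^1$. Linear quivers are obtained by setting
$Q_{r,c}=0$ for all $c$.

To recover intersection numbers, substitute
$$Q_{a,c}=q_a\exp\big(T_a(c+1)-T_a(c)\big),\qquad
T_a(z)=\sum_{k\geq1}t_{a,k}z^k.$$
By localisation $Z_s$ becomes
$$\sum_{n_1,\ldots,n_r}\int_{X^{[n_1]}\times\cdots\times X^{[n_r]}}
\prod_aq_a^{n_a}\,c_{m_a}(\ke_{a,a+1})
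\exp\sum_{\theta}\big(T_a(s+\theta+1)-T_a(s+\theta)\big).$$
Here $c_m(\ke)=\sum_jm^{\operatorname{rk}\ke-j}c_j(\ke)$, and $\theta$ runs
through the Chern roots of the tautological bundle on the $a$-th factor. The
$t_{a,k}$ are the higher times, and $\partial_{a,k}$ turns into
$\partial/\partial t_{a,k}$. We can now state our main result.

\begin{theorem}\label{th:main}--- Let $\xi_{a,i}$, $p_{a,i}$ and $\Xi_s$ be
defined by (\ref{eq:Dflow}) and (\ref{eq:Xi}) for $I=\IZ$.
\begin{enumerate}
\item Put $\widehat Q_c:=e^{\Xi_{c+1}-2\Xi_c+\Xi_{c-1}}\prod_aQ_{a,c}$. Then
$$Z_s=e^{\Xi_s}\sum_\lambda\prod_{\square\in\lambda}\widehat Q_{s+c(\square)}
\qquad\text{for all }s\in\IZ.$$
In particular $Z_s=e^{\Xi_s}$ for a linear quiver.
\item Each higher time acts as the flow of the corresponding Hamiltonian:
$$\delta_{ab}\,i^k+\partial_{a,k}\,\xi_{b,i}
=\frac{\partial H_{a,k}}{\partial p_{b,i}},\qquad
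\partial_{a,k}\,p_{b,i}=-\frac{\partial H_{a,k}}{\partial x_{b,i}}.$$
\end{enumerate}
\end{theorem}

Part (1) has a reformulation in terms of zeros. Normalise $g_{a,0}=1$ and put
$w_i:=\prod_ae^{x_{a,i}}$. Define $\gamma_s$ by $\gamma_0=1$ and
$\gamma_s/\gamma_{s-1}=\prod_ag_{a,s}$. Then
\begin{equation}\label{eq:zeros}
\sum_{s\in\IZ}z^s\gamma_sZ_s=e^{\Xi_0}\prod_{i>0}(1+zw_i)
\prod_{i\leq0}(1+z^{-1}w_i^{-1}).
\end{equation}
Indeed, the terms with $z^s$ in the two products correspond to the sets
$\{s+\lambda_k-k+1\}_{k\geq1}$. By Lemma \ref{lem:Xi} the empty partition
contributes $\gamma_se^{\Xi_s-\Xi_0}$, and $w_{c+1}/w_c=\widehat Q_c$.

For one vertex the momenta drop out of (\ref{eq:Xi}), and we are left with a
single equation.

\begin{corollary}--- Let $r=1$. There are unique series $\Xi_s$ without
constant term such that, with
$\widehat Q_c=Q_ce^{\Xi_{c+1}-2\Xi_c+\Xi_{c-1}}$,
\begin{equation}\label{eq:longrange}
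D^2\Xi_s=-m^2\sum_{j\leq s\leq l}
\frac{\widehat Q_j\cdots\widehat Q_l\,(1+\widehat Q_j\cdots\widehat Q_l)}
{(1-\widehat Q_j\cdots\widehat Q_l)^3}.
\end{equation}
They satisfy
$$\sum_\lambda\prod_{\square\in\lambda}Q_{s+c(\square)}
\Big(1-\frac{m^2}{h(\square)^2}\Big)
=e^{\Xi_s}\sum_\lambda\prod_{\square\in\lambda}\widehat Q_{s+c(\square)}.$$
\end{corollary}

\begin{proof} By Lemma \ref{lem:Xi} we have
$y_{ij}=\widehat Q_j\cdots\widehat Q_{i-1}$. Since
$\Phi_{ij}=m^2\sum_nn^2y_{ij}^n$, equation (\ref{eq:Xi}) is
(\ref{eq:longrange}). Uniqueness follows by induction on the degree.
\end{proof}

\begin{example}--- Let $r=1$. By (\ref{eq:longrange}) the part of degree $d$ of
$\Xi_s$ has degree at most $d$ in $m^2$. We may therefore replace $Q_c$ by
$-Q_c/m^2$ and let $m\to\infty$. Then $\widehat Q_c\to0$, so that
$\Xi_s\to\log Z_s$. Only the term $j=l=s$ survives in (\ref{eq:longrange}), and
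we obtain the Toda equation (\ref{eq:Toda}).
\end{example}

\begin{example}\label{ex:product}--- By uniqueness, the shift
$Q_{a,c}\mapsto Q_{a,c+1}$ sends $\xi_{a,i}$ to $\xi_{a,i+1}$ and $p_{a,i}$ to
$p_{a,i+1}-1$. If we specialise $Q_{a,c}=q_a$, then $\xi_{a,i}$ and
$p_{a,i}-i$ no longer depend on $i$. The forces from the left and from the
right cancel, whence $p_{a,i}=i$, $\mu_{a,i}=m_a$ and $y_{a,ij}=q_a^{i-j}$. Now
(\ref{eq:Xi}) gives
$\Xi_s=-\sum_a\sum_{n,w\geq1}m_am_{a+n}(q_{a+1}\cdots q_{a+n})^w/w$, and we
recover the known product
$$Z_s=\prod_{n\geq1}\frac{\prod_a(1-q_{a+1}\cdots q_{a+n})^{m_am_{a+n}}}
{1-(q_1\cdots q_r)^n}.$$
\end{example}

\subsection{}\label{ss:hbar}
The genus expansion is obtained by restoring the equivariant parameter. Treat
the masses as variables, replace $m_a$ by $m_a/\hbar$ and put
$$Q_{a,c}=q_a\exp\frac{T_a(u+(c+1)\hbar)-T_a(u+c\hbar)}{\hbar}.$$
Consider the following elements of $\IQ[m_a,u,\hbar^{\pm1}][[q_a,t_{a,k}]]$:
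$$v_a:=u+\hbar p_{a,0},\qquad y_a:=y_{a,10},\qquad F:=\hbar^2\log Z_0.$$
Let $\nu_a:=m_a+v_a-v_{a+1}$ and
$$\kl_a(z):=v_a+\sum_{b\geq a}\nu_b\frac{z\,y_a\cdots y_b}{1-z\,y_a\cdots y_b}
-\sum_{b<a}\nu_b\frac{z^{-1}y_{b+1}\cdots y_{a-1}}
{1-z^{-1}y_{b+1}\cdots y_{a-1}},$$
where the fractions are expanded as geometric series. Let $h_{a,k}(v,y)$ be the
coefficient of $z^0$ in $\kl_a(z)^{k+1}/(k+1)$.

\begin{proposition}\label{pr:limit}--- The series $v_a$, $y_a$ and $F$ contain
no negative powers of $\hbar$. At $\hbar=0$ they satisfy
$$\frac{\partial\log y_b}{\partial t_{a,k}}
=\frac{\partial}{\partial u}\frac{\partial h_{a,k}}{\partial v_b},\qquad
\frac{\partial v_b}{\partial t_{a,k}}
=\frac{\partial}{\partial u}\frac{\partial h_{a,k}}{\partial\log y_b}$$
and, with $D=\sum_aq_a\partial/\partial q_a$,
$$D^2F=-\sum_a\sum_{n,w\geq1}w\,n^2\,\nu_a\nu_{a+n}\,(y_{a+1}\cdots y_{a+n})^w.$$
\end{proposition}

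This is proved in \ref{ss:limit}.


\section{Proof of Theorem \ref{th:main}}\label{sc:proof}

\subsection{}\label{ss:finite}
An element of $\kr_\IZ$ is zero if its image in $\kr_I$ is zero for all large
finite intervals $I$. The trajectory is compatible with this truncation by
Proposition \ref{pr:trajectory}, and so are the $\Xi_s$. By \ref{ss:Ham} the
same holds for the derivatives of $H_{a,k}$ at sites in $I$. It therefore
suffices to prove both statements in $\kr_I$, for a finite interval $I$ and for
$s,i\in I$. We work in the field generated by $\kr_I$ and the $g_{a,i}$.

Let $N=|I|$, and let $n$ be the number of $i\in I$ with $i\leq s$. A partition
contributes to the image of $Z_s$ only if it fits into a rectangle with $n$ rows
and $N-n$ columns. Such partitions correspond bijectively to the subsets of $I$
with $n$ elements, by
$$I(\lambda):=\{s+\lambda_k-k+1\mid 1\leq k\leq n\}.$$
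Adding a box of content $c$ replaces the element $s+c$ by $s+c+1$. Hence
\begin{equation}\label{eq:weights}
\prod_{i\in I(\lambda)}g_{a,i}=\prod_{i\in I(\emptyset)}g_{a,i}
\prod_{\square\in\lambda}Q_{a,s+c(\square)}.
\end{equation}

We shall express $Z_s$ through a product of matrices, diagonalise the factors
simultaneously, and identify the motion of the resulting eigenvalues.

\subsection{}
Let $S$ be the $I\times I$ matrix with entries $S_{ij}=\delta_{i,j+1}$ and let
$S^t$ be its transpose. Put $\sN:=\diag(i)$, $G_a:=\diag(g_{a,i})$ and
$$A_a:=(1-S)^{-m_a},\qquad B_a:=(1-S^t)^{m_a},\qquad C_a:=A_aB_a.$$
The matrix $A_a$ is lower unipotent and $B_a$ is upper unipotent.

\begin{lemma}\label{lem:C}--- The minor of $C_a$ with rows $I(\lambda)$ and
columns $I(\rho)$ equals $W_{m_a}(\lambda,\rho)$. Furthermore,
\begin{equation}\label{eq:rankone}
C_a^{-1}\sN C_a-\sN+m_a=m_aB_a^{-1}\one\one^tB_a.
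\end{equation}
\end{lemma}

\begin{proof} We omit the index $a$. The entry $A_{ij}$ is the complete
symmetric function of degree $i-j$ evaluated at $[m]$, and $B_{ij}$ is the one
of degree $j-i$ evaluated at $[-m]$. By the Jacobi--Trudi identity the minor of
$A$ at $(I(\lambda),I(\kappa))$ is $s_{\lambda/\kappa}[m]$, and that of $B$ at
$(I(\kappa),I(\rho))$ is $s_{\rho/\kappa}[-m]$. The first claim follows from
the Cauchy--Binet formula and Theorem \ref{th:CO}.

From $[\sN,S]=S$ and $[\sN,S^t]=-S^t$ we get
$$[\sN,A]=mA\frac{S}{1-S},\qquad[\sN,B]=m\frac{S^t}{1-S^t}B.$$
The two fractions add up to $\one\one^t-1$. Hence
$C^{-1}[\sN,C]=mB^{-1}(\one\one^t-1)B$.
\end{proof}

Combining the lemma with (\ref{eq:weights}) we find
\begin{equation}\label{eq:trace}
\tr\Lambda^n(G_1C_1\cdots G_rC_r)=Z_s\prod_a\prod_{i\in I(\emptyset)}g_{a,i}.
\end{equation}

\begin{lemma}\label{lem:diag}--- There are matrices $V_a$ and diagonal matrices
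$E_a$ with entries in $\kr_I$, all with constant term the identity, such that
$V_a\one=\one$ and
\begin{equation}\label{eq:diag}
G_aC_aU_{a+1}=U_aE_aG_a,\qquad\text{where }U_a:=B_{a-1}^{-1}V_{a-1}.
\end{equation}
\end{lemma}

\begin{proof} Write $E_a=\diag(e_{a,j})$. Equation (\ref{eq:diag}) is
$G_aA_aV_aG_a^{-1}=U_aE_a$. Entry by entry it reads
\begin{align*}
Q_{a,j}\cdots Q_{a,i-1}\,(A_aV_a)_{ij}&=(B_{a-1}^{-1}V_{a-1})_{ij}\,e_{a,j}
&&(i\geq j),\\
(A_aV_a)_{ij}&=Q_{a,i}\cdots Q_{a,j-1}\,(B_{a-1}^{-1}V_{a-1})_{ij}\,e_{a,j}
&&(i<j).
\end{align*}
Together with $V_a\one=\one$ these are $r(N^2+N)$ polynomial equations in as
many unknowns. At $Q=0$ they are solved by $V_a=E_a=1$. By the formal implicit
function theorem it is enough to show that the linearised system at this point
has only the trivial solution.

The linearised equations with $i>j$ say that $B_a^{-1}\delta V_a$ is upper
triangular for all $a$. Those with $i<j$ say that $A_a\delta V_a$ is lower
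triangular. So $\delta V_a$ is diagonal, and $\delta V_a\one=0$ forces
$\delta V_a=0$. The equations with $i=j$ then give $\delta E_a=0$.
\end{proof}

\subsection{}
We use these matrices to define a formal trajectory $\xi',p'$ by
$$E_a=\diag(e^{\xi'_{a,i}}),\qquad p'_{a,i}:=(U_a^{-1}\sN U_a)_{ii}.$$
At $Q=0$ the matrix $U_a$ is upper unipotent, so $p'_{a,i}$ has constant term
$i$, as required. In this subsection all functions on the phase space are
evaluated on $\xi',p'$. In particular $X_a=E_aG_a$, and (\ref{eq:diag}) becomes
\begin{equation}\label{eq:X}
X_a=U_a^{-1}G_aC_aU_{a+1}.
\end{equation}

Let $L'_a:=U_a^{-1}\sN U_a$. Since $G_a$ commutes with $\sN$,
\begin{equation}\label{eq:Ltilde}
X_a^{-1}L'_aX_a=U_{a+1}^{-1}\,C_a^{-1}\sN C_a\,U_{a+1}.
\end{equation}
By (\ref{eq:rankone}) and $V_a^{-1}\one=\one$ this implies
$$X_a^{-1}L'_aX_a-L'_{a+1}+m_a=m_aV_a^{-1}\one\one^tV_a=m_a\one\,(\one^tV_a).$$
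All rows of the right hand side are equal, so $L'_a=L_a$ by Lemma
\ref{lem:moment}.

Now fix $a$ and $k$, and denote $\partial_{a,k}$ by a dot. Put
$$R_b:=U_b^{-1}\dot U_b=V_{b-1}^{-1}\dot V_{b-1}.$$
Differentiating $V_{b-1}\one=\one$ gives $R_b\one=0$. As
$\dot G_b=\delta_{ab}\sN^kG_b$ and $\dot C_b=0$, the derivative of (\ref{eq:X})
is
$$\dot x_b=\dot X_bX_b^{-1}=\delta_{ab}L_a^k+X_bR_{b+1}X_b^{-1}-R_b.$$
The left hand side is diagonal. The determinants $1-Y_{ij}(0,r)$ do not vanish
on a formal trajectory, so the $R_b$ are the matrices of Proposition
\ref{pr:Lax}, and $\dot x_b=\Delta_b$. By (\ref{eq:Ltilde}) the derivative of
$\widetilde L_b$ is $[\widetilde L_b,R_{b+1}]$. Taking diagonal entries we get
the second equation of (\ref{eq:flow}).

Thus $\xi',p'$ satisfies Hamilton's equations for every $H_{a,k}$. The sum over
$a$ of the equations with $k=1$ is (\ref{eq:Dflow}). By Proposition
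\ref{pr:trajectory} we conclude that $\xi'=\xi$ and $p'=p$. This proves
part (2).

\subsection{}
By (\ref{eq:X}) the matrix $G_1C_1\cdots G_rC_r$ is conjugate to the diagonal
matrix $X_1\cdots X_r$, whose entries are
$w_i=\prod_ag_{a,i}e^{\xi_{a,i}}$. Therefore the left hand side of
(\ref{eq:trace}) equals
$$\sum_\lambda\prod_{i\in I(\lambda)}w_i=\prod_{i\in I(\emptyset)}w_i\cdot
\sum_\lambda\prod_{\square\in\lambda}
\frac{w_{s+c(\square)+1}}{w_{s+c(\square)}}.$$
Lemma \ref{lem:Xi} gives $w_{c+1}/w_c=\widehat Q_c$ and
$$\prod_{i\in I(\emptyset)}w_i=e^{\Xi_s}\prod_a\prod_{i\in I(\emptyset)}g_{a,i}.$$
Cancelling the $g$'s in (\ref{eq:trace}) we obtain part (1). The theorem is
proved.

\subsection{Proof of Proposition \ref{pr:limit}}\label{ss:limit}
Under the substitution of \ref{ss:hbar}, the shift of Example \ref{ex:product}
becomes $u\mapsto u+\hbar$. Put $\phi_a(u):=T_a(u)+\hbar\xi_{a,0}$,
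$v_{a,i}:=u+\hbar p_{a,i}$ and $\sigma_{a,i}:=x_{a,i+1}-x_{a,i}$. Then
\begin{equation}\label{eq:shifted}
v_{a,i}=v_a(u+i\hbar),\qquad e^{\sigma_{a,i}}=y_a(u+i\hbar),\qquad
y_a=q_a\exp\frac{\phi_a(u+\hbar)-\phi_a(u)}{\hbar}.
\end{equation}
The entries of $u+\hbar L_a$ are series in $m_b$, $v_{b,i}$ and
$e^{\sigma_{b,i}}$ in which $\hbar$ does not occur explicitly. The same holds
for
$$\widetilde H:=\frac1{k+1}\tr(u+\hbar L_a)^{k+1}.$$
The derivation $\partial/\partial t_{a,k}$ is the linear combination of the
$\partial_{a,l}$ that corresponds to the polynomial $(u+\hbar i)^k/\hbar$ in
$i$. By Theorem \ref{th:main} it acts as the flow of $\widetilde H/\hbar^2$.
Since $-\partial/\partial x_{b,0}=\partial/\partial\sigma_{b,0}
-\partial/\partial\sigma_{b,-1}$, this means
\begin{equation}\label{eq:scaled}
\frac{\partial\phi_b}{\partial t_{a,k}}
=\frac{\partial\widetilde H}{\partial v_{b,0}},\qquad
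\frac{\partial v_b}{\partial t_{a,k}}=\frac{P_b(u)-P_b(u-\hbar)}{\hbar},\qquad
P_b:=\frac{\partial\widetilde H}{\partial\sigma_{b,0}}.
\end{equation}

Take $k=1$ and sum over $a$. This is the recursion (\ref{eq:Dflow}) on the
degree in the $q$'s. In (\ref{eq:shifted}) and (\ref{eq:scaled}) one divides by
$\hbar$ only in difference quotients of polynomials in $u$. By induction
$\phi_b$, $v_b$ and $y_b$ are free of negative powers of $\hbar$.

At $\hbar=0$ the quantities $v_{b,i}$ and $\sigma_{b,i}$ do not depend on $i$,
and $u+\hbar L_a$ becomes the Toeplitz matrix with symbol $\kl_a(z)$. Write
$\widetilde H=\sum_i\widetilde H_i$ as a sum of diagonal entries. At such a
constant configuration $\widetilde H_0=h_{a,k}$, and translation invariance
gives
$$\frac{\partial\widetilde H}{\partial v_{b,0}}
=\sum_i\frac{\partial\widetilde H_0}{\partial v_{b,-i}}
=\frac{\partial h_{a,k}}{\partial v_b},\qquad\text{and likewise}\qquad
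P_b=\frac{\partial h_{a,k}}{\partial\log y_b}.$$
Moreover $\log y_b=\log q_b+\partial\phi_b/\partial u$ at $\hbar=0$. So
(\ref{eq:scaled}) yields the two evolution equations.

Finally, $\hbar\mu_{a,i}=\nu_a(u+i\hbar)$. Hence (\ref{eq:Xi}) shows that
$\hbar^2\Xi_0$ is regular at $\hbar=0$. There are $w$ pairs $j\leq0<i$ with
$i-j=w$, so $D^2(\hbar^2\Xi_0)$ takes the asserted value at $\hbar=0$. By
Theorem \ref{th:main},
$$F-\hbar^2\Xi_0=\hbar^2\log\sum_\lambda\prod_{\square\in\lambda}
\widehat Q_{c(\square)},\qquad \widehat Q_c=\prod_ay_a(u+c\hbar),$$
and this is divisible by $\hbar^2$. \qed

\begin{remark}--- Up to a term independent of $z$, the symbol $\kl_a(z)$ is a
combination, with coefficients $\nu_b$, of $r$ logarithmic derivatives of the
theta function with nome $y_1\cdots y_r$. For a linear quiver it is a rational
function. Thus Proposition \ref{pr:limit} describes a Hamiltonian motion of
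marked elliptic or rational curves, in keeping with the picture of \cite{GN}.
We have not matched our coordinates with the ones used there.
\end{remark}


\end{document}
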